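# A one-identity proof of the Novikov–Schwarz theorem on Lagrangian systems on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov and Schwarz attach a chain-valued 2-form to a local Lagrangian system on a graph. By two separate computations they show that the form is closed and that it is a cycle on solutions. We show that the first computation is unnecessary: closedness follows from the second, because a finite tree has no cycles. The same observation shows that the form is exact, and leads to a necessary and sufficient condition for a choice of paths to give a closed form.

## 1. Known results and what is new

Veselov [7] constructed the symplectic form of a discrete Lagrangian system on the line. For linear self-adjoint equations on a graph $\Gamma$, Novikov [2, 3] showed that the Wronskian of two solutions is a 1-cycle. Novikov and Schwarz [4, Theorem 1] proved the nonlinear version: a local Lagrangian $\sum_\alpha\Lambda^\alpha$ in tree-like form determines a closed 2-form $\Omega=\sum_\alpha\Omega^\alpha$, whose restriction to solutions takes values in $H_1^{\rm open}(\Gamma;\mathbb R)$. An earlier construction appears in their appendix to [3], but its closedness rests on [4] (see [4, Remark 3]).

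The proof in [4] is the only one I know in this generality. Besides a finiteness observation, it has two parts.

* **(A) Closedness.** Fix an edge and cut an interaction tree there. Take a triple of vertices, determine which of the paths between them cross the edge, and cancel the corresponding third derivatives in pairs.
* **(B) The cycle property.** Compute $\partial\Omega$ and apply the Euler–Lagrange equations.

Related conservation laws are known for lattices and triangulations [1, 5, 6]. There the 2-form is defined as the differential of a discrete Poincaré–Cartan form, and the conservation law comes from $d^2=0$. To prove the theorem of [4] that way, one must also construct such a primitive and identify its differential with the given form $\Omega$.

**What is new.** I remove (A) altogether. Carrying out (B) before summing over $\alpha$ gives an identity $\partial\Omega^\alpha=dE^\alpha$. Hence $d\Omega^\alpha$ is a cycle in a finite tree, so it is zero. The identity is a term-by-term version of the computation in [4]. The new point is that it already implies closedness.

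The proof thus contains a single one-line computation. It needs no cutting of trees, no configurations of vertices, no cancellation of third derivatives and no primitive. It is given in full in Section 3. Section 4 contains two complements that the proof does not use.

## 2. The theorem

**Chains and forms.** Let $\Gamma$ be a locally finite graph with oriented edges. Chains are real linear combinations of vertices or of edges, possibly infinite. An edge from $P$ to $Q$ has boundary $Q-P$. As there are no 2-cells, $H_1^{\rm open}(\Gamma;\mathbb R)$ is the kernel of $\partial$ on 1-chains.

Each vertex $P$ carries a manifold $N_P$ with local coordinates $x_P^a$. Put $X=\prod_P N_P$. A *form* on $X$ is a smooth differential form pulled back from a finite subproduct. If $d_P$ denotes the exterior derivative along the factor $N_P$, then

$$
d=\sum_P d_P,\qquad d_Pd_Q=-d_Qd_P. \tag{1}
$$

A *chain-valued form* is a chain whose coefficients are forms, and $d$ acts on it coefficient by coefficient. Each coefficient of $\partial\omega$ is a finite signed sum of coefficients of $\omega$, so $\partial d=d\partial$.

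**The Lagrangian.** Let $S$ be a collection of finite sets of vertices. For each $\alpha\in S$, let $\Lambda^\alpha$ be a smooth function on $\prod_{P\in\alpha}N_P$. The hypotheses are those of [4].

* *Locality:* there is a number $M$ such that every $\alpha\in S$ has diameter less than $M$.
* *Tree-like form:* every $\alpha\in S$ is the vertex set of a chosen tree $\Gamma_\alpha\subset\Gamma$.

The further assumption in [4] that every vertex has degree at least two is not needed.

For $P,Q\in\alpha$, let $l^\alpha_{PQ}$ be the path from $P$ to $Q$ in $\Gamma_\alpha$, regarded as a 1-chain. The Novikov–Schwarz form is

$$
\Omega=\sum_{\alpha\in S}\Omega^\alpha,\qquad
\Omega^\alpha=\frac12\sum_{P,Q\in\alpha}(d_Pd_Q\Lambda^\alpha)\;l^\alpha_{PQ}. \tag{2}
$$

In coordinates,

$$
d_Pd_Q\Lambda^\alpha=\sum_{a,b}\frac{\partial^2\Lambda^\alpha}{\partial x_P^a\,\partial x_Q^b}\,dx_P^a\wedge dx_Q^b ,
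$$

so (2) is the formula of [4], normalized to count each unordered pair once.

**Solutions.** Write

$$
\sum_{\alpha\ni Q}d_Q\Lambda^\alpha=\sum_a F_{Q,a}\,dx_Q^a .
$$

The Euler–Lagrange equations are $F_{Q,a}=0$ for all $Q$ and $a$. At a solution $x$, call a vector $u\in\prod_P T_{x_P}N_P$ *tangent to the solutions* if $dF_{Q,a}(u)=0$ for all $Q$ and $a$. Every vector tangent to a submanifold of solutions has this property. The definition also makes sense where the solution set is singular.

**Theorem (Novikov–Schwarz).**

1. *The coefficient of each edge in $\Omega$ is a smooth 2-form on a finite product of the manifolds $N_P$.*
2. *$d\Omega=0$ on all of $X$.*
3. *If $x$ is a solution and $u,v$ are tangent to the solutions at $x$, then $\partial\Omega_x(u,v)=0$. Thus the restriction of $\Omega$ to solutions takes values in $H_1^{\rm open}(\Gamma;\mathbb R)$.*

## 3. Proof

**Part 1.** Every $\alpha$ containing a given vertex is a subset of the finite ball of radius $M$ about that vertex. So each vertex, and hence each edge, lies in only finitely many trees $\Gamma_\alpha$. This proves part 1, and shows that all our sums over $\alpha$ are finite in each coefficient.

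**The identity.** Put $E^\alpha=\sum_{Q\in\alpha}(d_Q\Lambda^\alpha)\,Q$. By (1),

$$
\partial\Omega^\alpha
=\frac12\sum_{P,Q\in\alpha}(d_Pd_Q\Lambda^\alpha)\,(Q-P)
=\sum_{P,Q\in\alpha}(d_Pd_Q\Lambda^\alpha)\,Q
=dE^\alpha . \tag{$*$}
$$

**Part 2.** By $(*)$, $\partial(d\Omega^\alpha)=ddE^\alpha=0$. So every value of $d\Omega^\alpha$ is a 1-cycle in the finite tree $\Gamma_\alpha$, and is therefore zero. Summing over $\alpha$ gives $d\Omega=0$.

**Part 3.** Sum $(*)$ over $\alpha$. The coefficient of $Q$ in $\partial\Omega$ is then $\sum_a dF_{Q,a}\wedge dx_Q^a$, which vanishes on $(u,v)$. ∎

The only fact used about trees is that a finite tree carries no nonzero 1-cycle. Indeed, the support of a nonzero 1-chain is a finite forest, so it has a leaf, and the boundary of the chain is nonzero at that leaf.

**Remarks on the hypotheses.** Locality is used only to ensure that each vertex lies in finitely many of the sets $\alpha$. The theorem therefore holds for any indexed family with this property, even with repeated sets or unbounded diameters.

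As noted in [4], every local problem can be put in tree-like form. Enlarge each nonempty $\alpha$ to the ball of radius $M$ about one of its vertices, add together the terms assigned to the same ball, and choose a spanning tree of each ball. This preserves locality and does not change the Euler–Lagrange equations.

## 4. Two complements

The argument for part 2 also gives exactness.

**Proposition 1.** *Choose a vertex $o_\alpha$ in each $\alpha$, and put*

$$
\Theta=\sum_\alpha\Theta^\alpha,\qquad
\Theta^\alpha=\sum_{Q\in\alpha}(d_Q\Lambda^\alpha)\;l^\alpha_{o_\alpha Q}.
$$

*Then $\Omega=d\Theta$ on $X$. On any submanifold of solutions, $\Omega$ is moreover the differential of a 1-form with values in $H_1^{\rm open}(\Gamma;\mathbb R)$.*

*Proof.* We have $\partial\Theta^\alpha=E^\alpha-(d\Lambda^\alpha)\,o_\alpha$, so $\partial d\Theta^\alpha=dE^\alpha$. By $(*)$, the values of $\Omega^\alpha-d\Theta^\alpha$ are cycles in $\Gamma_\alpha$, hence zero. This proves the first claim.

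The values of $\Theta$ need not be cycles, so for the second claim we project them. Let $C$ be the space of finitely supported 1-cochains. Its algebraic dual is the space of all 1-chains. The cycles form the annihilator of the subspace $B\subset C$ spanned by the functionals $c\mapsto(\partial c)_Q$.

Choose a linear projection $p:C\to C$ with kernel $B$. Its transpose $\pi$ is a projection of the 1-chains onto the cycles. Each coefficient of $\pi c$ is a fixed finite linear combination of coefficients of $c$. Hence $\pi$ acts on chain-valued forms and commutes with $d$. On a submanifold of solutions, part 3 gives $\Omega=\pi\Omega=d(\pi\Theta)$. ∎

Novikov and Schwarz remark that without the tree-like form, $\Omega$ may fail to be closed [4, Remark 3]. The next statement shows that the property of trees used in our proof is exactly what is needed.

**Proposition 2.** *Let $\alpha$ be a nonempty finite set of vertices with $\dim N_P\ge1$ for all $P\in\alpha$. For $P,Q\in\alpha$ choose arbitrary 1-chains $l_{PQ}=-l_{QP}$ with $\partial l_{PQ}=Q-P$, and let $W$ be their span. Define $\Omega^\alpha$ by (2) using these chains. Then $\Omega^\alpha$ is closed on $X$ for every smooth $\Lambda^\alpha$ if and only if $W$ contains no nonzero cycle.*

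*Proof.* Identity $(*)$ still holds, so the values of $d\Omega^\alpha$ are cycles in $W$. This proves sufficiency.

Conversely, fix $o\in\alpha$, and let $P,Q$ be distinct vertices of $\alpha\setminus\{o\}$. Take $\Lambda^\alpha=fgh$, where $f,g,h$ are smooth functions on $N_o,N_P,N_Q$ whose differentials are not identically zero. Then

$$
\Omega^\alpha=(h\,df\wedge dg)\,l_{oP}+(f\,dg\wedge dh)\,l_{PQ}+(g\,dh\wedge df)\,l_{Qo},
$$

and so

$$
d\Omega^\alpha=(df\wedge dg\wedge dh)\,(l_{oP}+l_{PQ}+l_{Qo}).
$$

Closedness forces $l_{PQ}=l_{oQ}-l_{oP}$. Thus $W$ is spanned by the chains $l_{oQ}$ with $Q\ne o$. Their boundaries $Q-o$ are linearly independent, so $W$ contains no nonzero cycle. ∎
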